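\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{problem}[question]{Problem}
\newtheorem{theorem}[question]{Theorem}
\newtheorem{corollary}[question]{Corollary}
\newtheorem{lemma}[question]{Lemma}
\newtheorem{remark}[question]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[question]{Definition}
\numberwithin{question}{section}
\numberwithin{equation}{section}

\newcommand{\pw}{\mathrm{pw}}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\esub}{\mathrm{esub}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\vb}{\mathrm{vb}}
\newcommand{\conn}{\mathrm{connected}}

\title{Connectivity thresholds in random graphs with limited independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random subgraph of $K_n$ in which every edge is open with probability at least $p$ and vertex-disjoint edges are independent. How large must $p$ be to force the graph to be connected with positive probability? Lengler, Martinsson, Petrova, Schnider, Steiner, Weber and Welzl showed that the answer depends on which of five readings of the independence hypothesis is adopted. For two of these, \emph{edge-subgraph independence} and \emph{matching independence}, they confined the limiting threshold to $[\frac12,\frac34]$ and $[\frac12,1]$ respectively, and raised the problem of closing the gaps.

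We solve this problem. Under edge-subgraph independence the threshold is exactly $\frac12(1-\tan^2\frac{\pi}{2n})$, and under matching independence it is $1-\sqrt{8/n}+O(1/n)$. We also show that under pairwise independence it is exactly $1-\frac{2}{n-2}$ for $n\geqslant 6$. In the first and last cases we find the least possible probability of connectivity for every $p$. Our starting point is an idea of Day, Falgas-Ravry and Hancock: to colour the vertices using weights that need not be probabilities.
\end{abstract}

\section{Introduction}\label{section: introduction}

\subsection{Random graph models and five notions of independence}

By a \emph{model} on $K_n$ we mean a probability measure $\mu$ on the spanning subgraphs of $K_n$. We write $\mathbf G_\mu$ for the corresponding random graph, and call an edge of $K_n$ \emph{open} if it lies in $\mathbf G_\mu$ and \emph{closed} if not. We are interested in models where only edges sharing a vertex may influence one another. Lengler, Martinsson, Petrova, Schnider, Steiner, Weber and Welzl~\cite{Lengler} distinguished five ways of making this precise.

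\begin{definition}\label{def: five notions}
A model $\mu$ on $K_n$ is
\begin{enumerate}[(i)]
\item \emph{pairwise independent} ($\pw$) if the states of any two vertex-disjoint edges are independent;
\item \emph{matching independent} ($\mat$) if the states of the edges of any matching are mutually independent;
\item \emph{edge-subgraph independent} ($\esub$) if the state of each edge $uv$ is independent of the graph $\mathbf G_\mu-\{u,v\}$;
\item \emph{subgraph independent} ($\sub$), or \emph{$1$-independent}, if $\mathbf G_\mu[A]$ and $\mathbf G_\mu[B]$ are independent whenever $A$ and $B$ are disjoint vertex sets;
\item \emph{vertex-based} ($\vb$), or a \emph{colouring model}, if the vertices can be given independent random labels so that the state of each edge is determined by the labels of its endpoints.
\end{enumerate}
\end{definition}

Each condition implies the ones listed before it, and none of the implications can be reversed~\cite{Lengler}. For $\ast\in\{\pw,\mat,\esub,\sub,\vb\}$, let $\mathcal M_{\ast,\geqslant p}(n)$ be the set of models of type $\ast$ on $K_n$ in which each edge is open with probability at least $p$.

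\begin{remark}\label{remark: thinning}
Let $p>0$ and $\mu\in\mathcal M_{\ast,\geqslant p}(n)$. Retain each open edge $e$ independently with probability $p/\mu(e\text{ is open})$. The resulting model is again of type $\ast$, has every edge open with probability exactly $p$, and is no more likely than $\mu$ to be connected.
\end{remark}

\subsection{Connectivity thresholds and motivation}

\begin{definition}
The \emph{connectivity function} and the \emph{connectivity threshold} for models of type $\ast$ are
\begin{align*}
f_{\ast,n}(p)&:=\inf\bigl\{\mu(\conn):\ \mu\in\mathcal M_{\ast,\geqslant p}(n)\bigr\},\\
\rho_\ast(n)&:=\inf\bigl\{p\in[0,1]:\ \mu(\conn)>0\text{ for all }\mu\in\mathcal M_{\ast,\geqslant p}(n)\bigr\}.
\end{align*}
\end{definition}

The function $f_{\ast,n}$ is non-decreasing, and $\rho_{\vb}\leqslant\rho_{\sub}\leqslant\rho_{\esub}\leqslant\rho_{\mat}\leqslant\rho_{\pw}$. The first open question in~\cite{Lengler} concerns two of the middle terms in this chain.

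\begin{problem}[Lengler et al.~\cite{Lengler}]\label{problem: main}
Determine $\rho_{\esub}(n)$ and $\rho_{\mat}(n)$ for large $n$.
\end{problem}

Both hypotheses arise naturally. Edge-subgraph independence says that the line graph of $K_n$ is a dependency graph in the sense of the Lov\'asz local lemma~\cite{ErdosLovasz}. The local lemma makes \emph{all} edges open with positive probability, but only when $1-p=O(1/n)$. Problem~\ref{problem: main} asks how much is gained if we only want an open spanning tree. Matching independence, for its part, is exactly what one uses when proving concentration for the number of open edges by splitting $K_n$ into matchings. It was not known whether it forces connectivity for any fixed $p<1$.

\subsection{Previous work}

The study of extremal $1$-independent models has its roots in percolation theory, notably in the work of Liggett, Schonmann and Stacey~\cite{LSS} and of Balister and Bollob\'as~\cite{BB}. The finite problem was introduced and solved for these models by Day, Falgas-Ravry and Hancock~\cite{DFH}. Throughout the paper we put
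\[
p_n:=\frac12\Bigl(1-\tan^2\frac{\pi}{2n}\Bigr),\qquad \theta:=\frac{1+\sqrt{2p-1}}{2},\qquad g_k(p):=\theta^k+(1-\theta)^k .
\]
Here $\theta$ is non-real when $p<\frac12$, but $g_k(p)$ is always real. It is shown in~\cite[Theorem~1.16]{DFH} that $f_{\sub,n}(p)$ equals $g_n(p)$ for $p\geqslant p_n$ and vanishes for $p\leqslant p_n$. The extremal model colours the vertices red and blue with the possibly complex `probabilities' $\theta$ and $1-\theta$. The proof that it is extremal multiplies the connection probabilities of complementary vertex sets, and so uses the full strength of subgraph independence.

For vertex-based models, Lengler et al.~\cite{Lengler} proved that $\rho_{\vb}(n)\to\frac{3-\sqrt5}{2}$, confirming a conjecture of Badakhshian, Falgas-Ravry and Sharifzadeh~\cite{BFS}. For the three weakest notions they obtained
\begin{gather*}
p_n\leqslant\rho_{\esub}(n)\leqslant\frac34,\qquad\qquad p_n\leqslant\rho_{\mat}(n)\leqslant 1-\frac2n,\\
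1-\frac2n-\Theta\Bigl(\frac1{n^2}\Bigr)\leqslant\rho_{\pw}(n)\leqslant1-\frac2n,
\end{gather*}
together with $\rho_{\mat}(n)\geqslant\frac12$ when $8$ divides $n$. The bound $\frac34$ comes from applying Shearer's form of the local lemma~\cite{Shearer} to a Hamilton path. We know of no later improvement to any of these bounds.

\subsection{Our contributions}

We resolve both parts of Problem~\ref{problem: main}, and the two answers lie at opposite ends of the known ranges. First, weakening subgraph independence to edge-subgraph independence costs nothing at all.

\begin{theorem}\label{theorem: esub}
For every $n\geqslant2$ we have $\rho_{\esub}(n)=p_n$. Moreover,
\[
f_{\esub,n}(p)=\begin{cases} g_n(p)&\text{for }p\in[p_n,1],\\ 0&\text{for }p\in[0,p_n].\end{cases}
\]
\end{theorem}

In fact a one-sided hypothesis suffices, as in the lopsided local lemma of Erd\H os and Spencer~\cite{ErdosSpencer}. An event is \emph{increasing} if it is preserved by opening further edges.

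\begin{theorem}\label{theorem: lopsided}
Let $n\geqslant 2$ and $p\in[p_n,1]$. Let $\mu$ be a model on $K_n$ such that
\begin{equation}\label{eq: lopsided}
\mu\bigl(\mathcal F\cap\{uw\text{ is closed}\}\bigr)\leqslant(1-p)\,\mu(\mathcal F)
\end{equation}
for every edge $uw$ and every increasing event $\mathcal F$ determined by $\mathbf G_\mu-\{u,w\}$. Then $\mu(\conn)\geqslant g_n(p)$.
\end{theorem}

Secondly, weakening the hypothesis one step further sends the threshold to $1$.

\begin{theorem}\label{theorem: mat threshold}
For every $n\geqslant4$,
\[
\frac{n}{n+2\sqrt{2n+1}}\leqslant\rho_{\mat}(n)\leqslant
\begin{cases}
\dfrac{n}{n+2\sqrt{2n}}&\text{if $n$ is even},\\[3mm]
1-\dfrac{4}{5+\sqrt{2n-5}}&\text{if $n$ is odd}.
\end{cases}
\]
In particular, $\rho_{\mat}(n)=1-\sqrt{8/n}+O(1/n)$.
\end{theorem}

For even $n$ the two bounds differ by only $O(n^{-3/2})$. We deduce them from the following estimates for the connectivity function.

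\begin{theorem}\label{theorem: mat function}
Let $n\geqslant4$ and $p\in(0,1]$. Put $r:=p^{-1}-1$ and $t:=p^{-1/2}-1$. Then
\begin{enumerate}[(i)]
\item $f_{\mat,n}(p)\leqslant p^{n/2}\max\bigl\{0,\ 1-\frac n2t^2(1+t)\bigr\}$;
\item $f_{\mat,n}(p)\geqslant p^{n/2}\bigl(1-\frac n8r^2\bigr)$ if $n$ is even;
\item $f_{\mat,n}(p)\geqslant p^{(n-1)/2}\bigl(1-\frac r2-\frac{n-3}8r^2\bigr)$ if $n$ is odd.
\end{enumerate}
\end{theorem}

These estimates show precisely how the two notions part company as $p$ moves away from $1$.

\begin{corollary}\label{corollary: window}
Fix $c>0$, and let $1-p\sim\sqrt{8c/n}$ as $n\to\infty$. Then
\[
\frac{f_{\mat,n}(p)}{p^{n/2}}\to\max\{0,1-c\}\qquad\text{and}\qquad\frac{f_{\esub,n}(p)}{p^{n/2}}\to e^{-c}.
\]
\end{corollary}

Thirdly, we close the remaining gap for pairwise independence.

\begin{theorem}\label{theorem: pw}
For every $n\geqslant6$ we have $\rho_{\pw}(n)=1-\frac{2}{n-2}$. Moreover, for all $p\in[0,1]$,
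\[
f_{\pw,n}(p)=\max\Bigl\{0,\ p\Bigl(1-\frac{(n-2)(1-p)}{2}\Bigr)\Bigr\}.
\]
\end{theorem}

Combined with~\cite{DFH,Lengler}, our results determine the limits of all five thresholds. From the strongest notion to the weakest, these are
\[
\frac{3-\sqrt5}{2},\qquad\frac12,\qquad\frac12,\qquad1,\qquad1 .
\]

The idea we take from~\cite{DFH} is that the independence properties of a vertex-based construction are polynomial identities in its weights. The weights may therefore be manipulated formally, and non-negativity need only be checked for the final measure. There, complex numbers are substituted into these identities. Here we also \emph{differentiate} them. This produces signed measures that no matching can detect, and we use these to cancel the only connected configuration in site percolation. For Theorem~\ref{theorem: lopsided}, we observe that the complex weights $\theta$ and $1-\theta$ are the characteristic roots of a three-term recurrence. We then show that every model satisfying~\eqref{eq: lopsided} obeys this recurrence as an inequality.

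\subsection{Organisation of the paper}

Section~\ref{section: formal weights} introduces colourings with formal weights and proves the lemma on undetectable signed measures. Edge-subgraph, matching and pairwise independence are treated in Sections~\ref{section: esub}, \ref{section: mat} and~\ref{section: pw} respectively. In each case we give the construction first and the bound for arbitrary models afterwards. Section~\ref{section: open problems} collects some questions that remain.

\subsection{Notation}

The vertex set of $K_n$ is $[n]=\{1,\dots,n\}$. The subgraph of $G$ induced by $A$ is $G[A]$, and $G-A$ means $G[[n]\setminus A]$. We write $e(G)$ for the number of edges of $G$. A matching $M$ of $K_n$ is \emph{open} if all its edges are open, and \emph{maximum} if $|M|=\lfloor n/2\rfloor$. A \emph{signed measure} is a real-valued function on the spanning subgraphs of $K_n$, extended additively to events.

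\section{Colourings with formal weights: a preliminary lemma}\label{section: formal weights}

Given a colouring $\chi:[n]\to\{\text{red},\text{blue},\text{grey}\}$, let $H_\chi$ be the graph in which two vertices are adjacent if they are both red or both blue. Let $x,y,z$ be indeterminates. If $\chi$ has $i$ red, $j$ blue and $k$ grey vertices, give it the weight $x^iy^jz^k$. For an event $\mathcal E$, let $W(\mathcal E)$ be the total weight of the colourings $\chi$ with $H_\chi\in\mathcal E$. Substituting non-negative reals with sum $1$ for $x,y,z$ turns $W$ into a vertex-based model.

Let $\nu_{i,j}$ be the law of $H_\chi$ when $\chi$ is chosen uniformly among the colourings with $i$ red and $j$ blue vertices. Then
\begin{equation}\label{eq: expansion}
W=\sum_{i+j+k=n}\frac{n!}{i!\,j!\,k!}\,x^iy^jz^k\,\nu_{i,j}.
\end{equation}
A matching $M$ lies in $H_\chi$ exactly when each of its edges has two red or two blue endpoints. Hence
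\begin{equation}\label{eq: matching polynomial}
W(M\text{ is open})=(x^2+y^2)^{|M|}(x+y+z)^{n-2|M|}.
\end{equation}

\begin{definition}
A signed measure $\eta$ is \emph{null} if $\eta(M\text{ is open})=0$ for every matching $M$ of $K_n$, including the empty matching.
\end{definition}

In particular a null measure has total mass $0$. A model $\mu$ is matching independent with all edge-probabilities equal to $p$ if and only if $\mu(M\text{ is open})=p^{|M|}$ for every matching $M$. So if we add a null measure to such a model and the sum is non-negative, then the sum is another such model.

\begin{lemma}\label{lemma: null}
For all integers $i,j\geqslant1$ with $i+j\leqslant n$, the signed measure
\[
\eta_{i,j}:=i\,(\nu_{i-1,j+1}-\nu_{i-1,j})-j\,(\nu_{i+1,j-1}-\nu_{i,j-1})
\]
is null.
\end{lemma}

\begin{proof}
Fix a matching $M$. Write $P:=W(M\text{ is open})$ and $F(a,b):=\nu_{a,b}(M\text{ is open})$. The derivation
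\[
L:=x\,(\partial_y-\partial_z)-y\,(\partial_x-\partial_z)
\]
annihilates both $x^2+y^2$ and $x+y+z$, so $LP=0$ by~\eqref{eq: matching polynomial}. Put $k:=n-i-j$. By~\eqref{eq: expansion}, the coefficient of $x^iy^jz^k$ in $LP$ is
\begin{multline*}
\frac{n!}{(i-1)!\,j!\,k!}\bigl(F(i-1,j+1)-F(i-1,j)\bigr)\\
-\frac{n!}{i!\,(j-1)!\,k!}\bigl(F(i+1,j-1)-F(i,j-1)\bigr).
\end{multline*}
This equals $\frac{n!}{i!\,j!\,k!}\,\eta_{i,j}(M\text{ is open})$, which therefore vanishes.
\end{proof}

Two special families will be used below. We write
\[
\alpha_k:=\nu_{n-k,0}\qquad\text{and}\qquad\beta_k:=\nu_{n-k,k}.
\]
Thus $\alpha_k$ isolates $k$ uniformly chosen vertices and places a clique on the rest, while $\beta_k$ places a clique on the $k$ chosen vertices as well. A lone blue vertex is isolated, so $\nu_{n-k,1}=\alpha_k$ for $k\geqslant1$.

\section{Edge-subgraph independence}\label{section: esub}

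We first record two facts about the numbers $g_k=g_k(p)$. Since $\theta(1-\theta)=\frac{1-p}{2}$, we have
\begin{equation}\label{eq: g recurrence}
g_0=2,\qquad g_1=1,\qquad g_{k+2}=g_{k+1}-\frac{1-p}{2}\,g_k .
\end{equation}
Also, for $p\in[p_n,1]$,
\begin{equation}\label{eq: g positive}
g_0,\dots,g_{n-1}>0\quad\text{and}\quad g_n\geqslant0,\quad\text{with $g_n=0$ only for $p=p_n$.}
\end{equation}
This is clear when $p\geqslant\frac12$. When $p_n\leqslant p<\frac12$, write $\theta=Re^{\mathrm i\phi}$ with $R>0$ and $\phi=\arctan\sqrt{1-2p}\in(0,\frac{\pi}{2n}]$. Then $1-\theta=\bar\theta$ and $g_k=2R^k\cos k\phi$, which gives~\eqref{eq: g positive} and shows that $g_n(p_n)=0$.

\subsection{An upper bound for $f_{\esub,n}(p)$}\label{subsection: esub construction}

The construction is that of Day, Falgas-Ravry and Hancock~\cite[Section~7.1]{DFH}, which we recall for completeness. Let $p\in[p_n,1]$, and substitute $(x,y,z)=(\theta,1-\theta,0)$ into $W$. Non-zero weight can only go to a disjoint union of two cliques, of orders $a$ and $n-a$ say, where $a=0$ is allowed. Such a graph receives the weight
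\[
\theta^a(1-\theta)^{n-a}+\theta^{n-a}(1-\theta)^a .
\]
This is plainly non-negative if $p\geqslant\frac12$. Otherwise it equals $2R^n\cos\bigl((n-2a)\phi\bigr)$, which is non-negative because $\phi\leqslant\frac{\pi}{2n}$.

The total mass is $1$, and the product rule for events on disjoint vertex sets holds, since both are polynomial identities in $\theta$ that are valid on $[0,1]$. We thus have a subgraph independent model. Its edges are open with probability $\theta^2+(1-\theta)^2=p$, and it is connected with probability $g_n(p)$. Therefore
\begin{equation}\label{eq: esub upper}
f_{\esub,n}(p)\leqslant g_n(p)\qquad\text{for }p\in[p_n,1].
\end{equation}

\subsection{A lower bound for $f_{\esub,n}(p)$}

Let $\mu$ satisfy~\eqref{eq: lopsided}. For a sequence $\mathbf v=(v_1,\dots,v_k)$ of distinct vertices, let $\mathcal E(\mathbf v)$ be the event that each of $v_2,\dots,v_k$ sends an open edge to an earlier term of the sequence. This event is increasing and is determined by $\mathbf G_\mu[\{v_1,\dots,v_k\}]$. For $k\in[n]$, let $d_k$ be the average of $\mu(\mathcal E(\mathbf v))$ over all such sequences of length $k$, and put $d_0:=2$. Note that $d_1=1$ and that
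\begin{equation}\label{eq: dn}
\mu(\conn)\geqslant d_n .
\end{equation}

Along a fixed path, the usual local lemma argument gives a recursive inequality with coefficient $1-p$, and hence the bound $\frac34$; see~\cite{BB} and~\cite[Section~5]{DFH}. Averaging over orderings halves this coefficient, because one closed edge can be made to pay for two disjoint kinds of failure.

\begin{lemma}\label{lemma: exchange}
For $0\leqslant k\leqslant n-2$ we have $d_{k+2}\geqslant d_{k+1}-\frac{1-p}{2}\,d_k$.
\end{lemma}

\begin{proof}
For $k=0$ the claim is that $d_2\geqslant p$. This follows from~\eqref{eq: lopsided} with $\mathcal F$ the sure event.

Now let $k\geqslant1$. Fix a sequence $\mathbf v$ of length $k$ and two further vertices $u\neq w$, and set
\[
\mathcal B(u,w):=\mathcal E(\mathbf v,u)\setminus\mathcal E(\mathbf v,u,w).
\]
On $\mathcal B(u,w)$, the event $\mathcal E(\mathbf v)$ holds, $u$ has a neighbour in $\mathbf v$, $w$ has no neighbour in $\mathbf v$, and $uw$ is closed. Consequently $\mathcal B(u,w)$ and $\mathcal B(w,u)$ are disjoint, and both are contained in $\mathcal E(\mathbf v)\cap\{uw\text{ is closed}\}$. By~\eqref{eq: lopsided},
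\[
\mu(\mathcal B(u,w))+\mu(\mathcal B(w,u))\leqslant(1-p)\,\mu(\mathcal E(\mathbf v)).
\]
Average this over all choices of $(\mathbf v,u,w)$. Since $\mathcal E(\mathbf v,u,w)\subseteq\mathcal E(\mathbf v,u)$, each term on the left has average $d_{k+1}-d_{k+2}$. The right-hand side has average $(1-p)d_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: lopsided}]
We show by induction that, for $0\leqslant k\leqslant n-1$,
\[
d_k>0\qquad\text{and}\qquad\frac{d_{k+1}}{d_k}\geqslant\frac{g_{k+1}}{g_k}.
\]
For $k=0$ both ratios equal $\frac12$. Suppose the statement holds for some $k\leqslant n-2$. Then $g_{k+1}/g_k>0$ by~\eqref{eq: g positive}, so $d_{k+1}>0$. Lemma~\ref{lemma: exchange} and~\eqref{eq: g recurrence} now give
\[
\frac{d_{k+2}}{d_{k+1}}\geqslant1-\frac{1-p}{2}\cdot\frac{d_k}{d_{k+1}}\geqslant1-\frac{1-p}{2}\cdot\frac{g_k}{g_{k+1}}=\frac{g_{k+2}}{g_{k+1}},
\]
completing the induction. All the ratios are non-negative and $d_0=g_0$, so multiplying them yields $d_n\geqslant g_n$. The theorem follows from~\eqref{eq: dn}.
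\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: esub}]
Every $\mu\in\mathcal M_{\esub,\geqslant p}(n)$ satisfies~\eqref{eq: lopsided}. So Theorem~\ref{theorem: lopsided} and~\eqref{eq: esub upper} give $f_{\esub,n}(p)=g_n(p)$ for $p\geqslant p_n$. By~\eqref{eq: g positive} this is positive for $p>p_n$. At $p=p_n$ the model of Section~\ref{subsection: esub construction} is never connected, and it belongs to $\mathcal M_{\esub,\geqslant p}(n)$ for every $p\leqslant p_n$.
\end{proof}

\section{Matching independence}\label{section: mat}

In this section $n\geqslant4$, and $r$ and $t$ are as in Theorem~\ref{theorem: mat function}.

\subsection{An upper bound for $f_{\mat,n}(p)$}\label{subsection: mat construction}

Substituting $(x,y,z)=(\sqrt p,0,1-\sqrt p)$ into $W$ gives the site percolation model
\[
\sigma:=p^{n/2}\sum_{k=0}^n\binom nk t^k\alpha_k .
\]
It is matching independent, with all edge-probabilities equal to $p$. Every term except the one involving $\alpha_0$ is supported on disconnected graphs, so our task is to remove as much of that term as we can. By Lemma~\ref{lemma: null}, the following two signed measures are null:
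\begin{align*}
\eta&:=\eta_{n-1,1}=(n-1)(\beta_2-\alpha_2)-(\alpha_0-\alpha_1),\\
\eta'&:=\eta_{n-2,1}+\eta_{n-2,2}=(n-2)(\beta_3-\alpha_3)-3(\alpha_1-\alpha_2).
\end{align*}
Adding a multiple of $\eta$ removes mass from $\alpha_0$, but also from $\alpha_2$. Adding a multiple of $\eta'$ replenishes $\alpha_2$.

\begin{proof}[Proof of Theorem~\ref{theorem: mat function}(i)]
Put $s:=\frac n2t^2(1+t)$, and suppose first that $s\leqslant1$. Define
\[
\mu:=\sigma+p^{n/2}\Bigl(s\,\eta+\frac{n(n-1)}{6}\,t^3\,\eta'\Bigr).
\]
In $p^{-n/2}\mu$, the coefficients of $\alpha_2$ and $\alpha_3$ are
\[
\binom n2t^2-(n-1)s+\binom n2t^3=0\qquad\text{and}\qquad\binom n3t^3-\binom n3t^3=0
\]
respectively. Collecting the other terms, we find
\begin{multline}\label{eq: the model}
p^{-n/2}\mu=(1-s)\,\alpha_0+\Bigl(nt+s-\binom n2t^3\Bigr)\alpha_1\\
+(n-1)s\,\beta_2+\binom n3t^3\beta_3+\sum_{k=4}^n\binom nkt^k\alpha_k .
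\end{multline}
As $s\leqslant1$, we have $\frac n2t^2\leqslant1$ and so $\binom n2t^3\leqslant(n-1)t$. Hence every coefficient in~\eqref{eq: the model} is non-negative. Since $\mu-\sigma$ is null, $\mu$ is a matching independent model with all edge-probabilities equal to $p$. As $n\geqslant4$, the measures $\beta_2$, $\beta_3$ and $\alpha_k$ for $k\geqslant1$ are supported on disconnected graphs. Thus $\mu(\conn)=p^{n/2}(1-s)$.

The quantity $s$ is a continuous decreasing function of $p$, equal to $0$ at $p=1$ and unbounded as $p\to0$. So there is a unique $p_\star\in(0,1)$ at which $s=1$, and the model built at $p_\star$ is never connected. If $s>1$, then $p<p_\star$, and that model shows that $f_{\mat,n}(p)=0$.
\end{proof}

\subsection{A lower bound for $f_{\mat,n}(p)$}

For a graph $G$ on $[n]$, let $N_k(G)$ be the number of maximum matchings of $K_n$ having exactly $k$ edges outside $G$. We compare these numbers by a switching argument, a technique familiar from the study of random regular graphs (see, for example, McKay~\cite{McKay}).

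\begin{lemma}\label{lemma: switching}
Let $G$ be a disconnected graph on $[n]$. If $n$ is even, then $N_2(G)\geqslant(n-2)N_0(G)$. If $n$ is odd, then $N_1(G)+N_2(G)\geqslant(n-1)N_0(G)$.
\end{lemma}

\begin{proof}
Partition $[n]$ into non-empty sets $S$ and $T$ with no edge of $G$ between them, choosing the names so that $|S|$ is odd if $n$ is odd. Call an edge of $K_n$ \emph{crossing} if it joins $S$ to $T$. Let $M\subseteq G$ be a maximum matching of $K_n$, with $a$ edges inside $S$ and $b$ edges inside $T$. Thus $a+b=\lfloor n/2\rfloor$.

Choose edges $uu'$ and $ww'$ of $M$ inside $S$ and $T$ respectively. Replace them either by $uw,u'w'$ or by $uw',u'w$. This produces $2ab$ maximum matchings, each having exactly two edges outside $G$, namely its two crossing edges. Any one of them determines $M$, as we need only re-pair the four endpoints of its crossing edges within $S$ and within $T$. If $n$ is even, then $a,b\geqslant1$, so $2ab\geqslant2(a+b-1)=n-2$. This proves the first assertion.

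If $n$ is odd, then the vertex $v$ missed by $M$ lies in $S$, and $b\geqslant1$. We may now also replace an edge $ww'$ of $M$ inside $T$ by $vw$ or by $vw'$. This produces $2b$ maximum matchings, each having exactly one edge outside $G$. Again each of them determines $M$: delete the crossing edge and join its endpoint in $T$ to the uncovered vertex. Since $2ab+2b\geqslant2(a+b)=n-1$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: mat function}(ii) and (iii)]
Let $\mu\in\mathcal M_{\mat,\geqslant p}(n)$. By Remark~\ref{remark: thinning} we may take all edge-probabilities to equal $p$. Let $m:=\lfloor n/2\rfloor$, and let $N$ be the number of maximum matchings of $K_n$. The number of closed edges in each such matching is binomially distributed, so
\begin{equation}\label{eq: binomial}
\mathbb E\,N_k(\mathbf G_\mu)=N\binom mkp^mr^k .
\end{equation}
If $n$ is even, then Lemma~\ref{lemma: switching} shows that every graph $G$ on $[n]$ satisfies
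\[
N_0(G)-\frac{N_2(G)}{n-2}\leqslant N\cdot\mathbf 1_{\{G\text{ is connected}\}} .
\]
Taking expectations and using~\eqref{eq: binomial}, we obtain
\[
\mu(\conn)\geqslant p^m\Bigl(1-\frac{\binom m2r^2}{2(m-1)}\Bigr)=p^{n/2}\Bigl(1-\frac n8r^2\Bigr).
\]
If $n$ is odd, then the same argument with the second assertion of the lemma gives
\[
\mu(\conn)\geqslant p^m\Bigl(1-\frac{mr+\binom m2r^2}{2m}\Bigr)=p^{(n-1)/2}\Bigl(1-\frac r2-\frac{n-3}8r^2\Bigr).\qedhere
\]
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{theorem: mat threshold}]
Section~\ref{subsection: mat construction} provides a model that is never connected at the value $p=p_\star$, where $t^2(1+t)=\frac2n$. At this value $t^2<\frac2n$. Since $r=2t+t^2$, we get
\[
r^2=4t^2(1+t)+t^4<\frac8n+\frac4{n^2}=\frac{4(2n+1)}{n^2}.
\]
As $p=1/(1+r)$, this gives $\rho_{\mat}(n)\geqslant p_\star>n/(n+2\sqrt{2n+1})$.

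In the other direction, the bound in Theorem~\ref{theorem: mat function}(ii) is positive when $r<\sqrt{8/n}$. The bound in Theorem~\ref{theorem: mat function}(iii) is positive when $(n-3)r^2+4r-8<0$, that is, when $r<4/(1+\sqrt{2n-5})$. Rewriting these two conditions in terms of $p$ gives the stated upper bounds. All three bounds are $1-\sqrt{8/n}+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary: window}]
We have $r\sim1-p$ and $t\sim(1-p)/2$. So both $\frac n8r^2$ and $\frac n2t^2(1+t)$ tend to $c$, and the first limit follows from Theorem~\ref{theorem: mat function}. For the second, note that $1-\theta\sim(1-p)/2$ and $\theta^2=p-(1-\theta)^2$. Hence
\[
\frac{\theta^n}{p^{n/2}}=\Bigl(1-\frac{(1-\theta)^2}{p}\Bigr)^{n/2}\to e^{-c},
\]
while $(1-\theta)^n/p^{n/2}\to0$. Now apply Theorem~\ref{theorem: esub}.
\end{proof}

\begin{remark}\label{remark: small n}
For $n=4,5,6$ the upper bounds in Theorem~\ref{theorem: mat threshold} are $\sqrt2-1$, $1/\sqrt5$ and $2\sqrt3-3$, which are exactly $p_4$, $p_5$ and $p_6$. For $n=7,8$ the lower bounds are $0.4747\ldots$ and $0.4924\ldots$, whereas $p_7=0.4739\ldots$ and $p_8=0.4802\ldots$. For $n\geqslant9$ the lower bound exceeds $\frac12$. Since conditions (i)--(iv) of Definition~\ref{def: five notions} are vacuous for $n\leqslant3$, we conclude that $\rho_{\mat}(n)=p_n$ if and only if $n\leqslant6$.
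\end{remark}

\section{Pairwise independence}\label{section: pw}

For $n\leqslant5$, pairwise and matching independence are the same, so $\rho_{\pw}(n)=p_n$ by Remark~\ref{remark: small n}. From now on let $n\geqslant6$. A construction within $O(n^{-2})$ of the threshold is already given in~\cite{Lengler}; the new point here is the exact lower bound on $f_{\pw,n}$. Let $D(G)$ denote the number of ordered pairs of vertex-disjoint edges of $G$.

\begin{lemma}\label{lemma: disjoint pairs}
If $G$ is a disconnected graph on $n\geqslant6$ vertices, then $D(G)\leqslant\binom{n-3}2e(G)$.
\end{lemma}

\begin{proof}
A disconnected graph on $n-2$ vertices has at most $\binom{n-3}2$ edges. So we are done if $G-\{u,w\}$ is disconnected for every edge $uw$ of $G$. Otherwise $G':=G-\{u,w\}$ is connected for some edge $uw$. Since $G$ is disconnected, its components are then $G'$ and the single edge $uw$. Therefore
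\[
D(G)=2e(G')+D(G')\leqslant\Bigl(2+\binom{n-4}2\Bigr)e(G')\leqslant\binom{n-3}2e(G),
\]
where the last step uses $\binom{n-3}2-\binom{n-4}2=n-4\geqslant2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: pw}]
Put $q:=1-p$ and $h:=p\bigl(1-\frac{n-2}{2}q\bigr)$. For $p\geqslant1-\frac2{n-2}$ we have $h\geqslant0$, and we define
\[
\mu:=h\,\alpha_0+\frac n2pq\,\alpha_1+q^2\alpha_n .
\]
The coefficients sum to $p+pq+q^2=1$. A given edge is open with probability $h+\frac{n-2}{2}pq=p$. Two given disjoint edges are both open with probability $h+\frac{n-4}2pq=p^2$. So $\mu$ is pairwise independent, and it is connected with probability $h$. At $p=1-\frac2{n-2}$ it is never connected, which also deals with all smaller $p$.

Conversely, let $p>0$ and $\mu\in\mathcal M_{\pw,\geqslant p}(n)$. By Remark~\ref{remark: thinning} we may take all edge-probabilities to equal $p$. Every graph $G$ on $[n]$ has $D(G)\leqslant\binom{n-2}2e(G)$ and $e(G)\leqslant\binom n2$. Together with Lemma~\ref{lemma: disjoint pairs}, this gives
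\[
D(G)-\binom{n-3}2e(G)\leqslant(n-3)\binom n2\cdot\mathbf 1_{\{G\text{ is connected}\}} .
\]
The left-hand side has expectation $\binom n2\bigl(\binom{n-2}2p^2-\binom{n-3}2p\bigr)$. Hence
\[
\mu(\conn)\geqslant\frac{(n-2)p^2-(n-4)p}{2}=h,
\]
which is positive for $p>1-\frac2{n-2}$.
\end{proof}

\section{Open problems}\label{section: open problems}

\subsection{The exact threshold for matchings}

The upper bound in Theorem~\ref{theorem: mat threshold} is attained for $n=4,5,6$ by Remark~\ref{remark: small n}. It is also attained for $n=8$, where it equals $\frac12$ and so meets the lower bound from~\cite{Lengler}. We have not determined $\rho_{\mat}(n)$ exactly in general.

\begin{problem}
Determine $\rho_{\mat}(n)$ for every $n$. In particular, does the estimate $\rho_{\mat}(n)=n/(n+2\sqrt{2n})+O(n^{-3/2})$ hold for odd $n$ as well as for even $n$?
\end{problem}

One can also interpolate between the two weakest notions, by requiring independence only for matchings with at most $k$ edges. The distance from the threshold to $1$ is of order $n^{-1}$ when $k=2$, and of order $n^{-1/2}$ when $k=\lfloor n/2\rfloor$.

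\begin{question}
What is the least $k=k(n)$ for which this distance is $(1+o(1))\sqrt{8/n}$?
\end{question}

\subsection{Other global properties}

Lengler et al.~\cite{Lengler} also ask about large components and Hamiltonicity. Our model~\eqref{eq: the model} uses only three of the null measures supplied by Lemma~\ref{lemma: null}. It would be interesting to know whether the others can be used to keep the largest component well below $n$.

\begin{problem}
For fixed $p\in(0,1)$, determine asymptotically the largest $\ell$ such that every $\mu\in\mathcal M_{\mat,\geqslant p}(n)$ has a component of order at least $\ell$ with positive probability.
\end{problem}

Finally, the proof of Lemma~\ref{lemma: exchange} relies on a new vertex being free to attach to \emph{any} earlier vertex, and so it gives no control over the shape of the spanning tree. For Hamilton paths, the local lemma bound of $\frac34$ still applies.

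\begin{question}
Let $p>\frac12$ be fixed and let $n$ be sufficiently large. Does every $\mu\in\mathcal M_{\esub,\geqslant p}(n)$ contain an open Hamilton path with positive probability?
\end{question}

\end{document}
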